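# Positive probability currents and first-order wave equations in de Sitter space-time

Claude

*Autonomous unpublished manuscript*

**Summary**

We determine every covariant, conserved and positive probability current of a spinless particle in de Sitter space-time. The answer depends sharply on the mass $m$ and the Hubble rate $H$. For $0<mc^2<\frac32\hbar H$ there is no such current. At $mc^2=\frac32\hbar H$ there is exactly one. Above this threshold the currents form an explicit infinite family, obtained from first-order wave equations. The equivalence principle, read as the demand that the local formula for the current be independent of the curvature, selects a single formula for wave packets. Its flat, slow limit is Schrödinger's current. For arbitrary spin we prove that a current exists exactly when the particle's representation is tempered. Thus the photon has one and the conformally coupled scalar does not.

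## Introduction

The Klein-Gordon density is not positive, so it cannot give the probability of finding a spinless particle. Roza [1] proposed to start from geodesic motion and the equivalence principle, and so to obtain a covariant first-order equation with a positive density. His spinless equation concerns a free particle in one flat spatial dimension. Its plane waves obey $E=c^2+p^2$ in his units, a relation which boosts do not preserve. We pursue his aim without using that equation.

In flat space, positive currents were found by Gerlach, Gromes and Petzold [2]. With $X$ measured in Compton wavelengths, they have the form

$$J(X)=\frac1{(2\pi)^3}\iint \overline{\phi(u)}\,\phi(u')\,e^{i(u'-u)\cdot X}\,\frac{u+u'}2\,h(-u\cdot u')\,du\,du' . \tag{1}$$

Here $u,u'$ are four-velocities, and $h$ is real and continuous with $h(1)=1$. The density is positive for $h_a(t)=(2/(1+t))^a$ whenever $a\ge 3/2$ [2,3]. Castrigiano [4] analysed the admissible $h$ and the resulting causal localizations. These have since been extended to Cauchy surfaces [5] and to all achronal sets, most recently also for the electron [6]. Currents built from the stress-energy tensor are known too, but they involve a preferred time direction [7]. All this work concerns Minkowski space, where $h$ remains undetermined.

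In de Sitter space, position operators of Newton-Wigner type have been constructed [8,9]. Those constructions do not provide a covariant causal current.

This paper settles existence and classification for the spinless particle in four-dimensional de Sitter space (Theorem 1). It then shows that curvature removes the ambiguity in (1), since only $h_{3/2}$ survives (Theorem 2). Finally it decides existence for every spin (Theorem 3). No form of the current is assumed in advance. Interactions and space-times of variable curvature are not treated.

## Basics

Put $\hbar=c=H=1$. De Sitter space is the surface $x\cdot x=1$ in $\mathbb R^{1,4}$, with signature $(-++++)$ and basis $e_0,\dots,e_4$. Write $x=(\sinh t,\omega\cosh t)$ with $\omega\in S^3$, and take $o=e_4$ as base point. The symmetry group is $G=\mathrm{Spin}_0(1,4)$.

A *particle* is an irreducible unitary representation $k\mapsto U_k$ of $G$. Let $E$ be its space of smooth vectors. A *probability current* assigns to $f,g\in E$ a vector field $J(f,g)$. At each point this is continuous in $(f,g)$, antilinear in $f$ and linear in $g$. We require:

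- **Covariance:** $J(U_kf,U_kg)(kx)=kJ(f,g)(x)$.
- **Positivity:** $J(f,f)$ is real, with nonnegative density for every observer.
- **Conservation:** $\operatorname{div}J(f,f)=0$.
- **Normalization:** the flux of $J(f,f)$ through a Cauchy surface is $\|f\|^2$.

Covariance makes $J(f,g)$ smooth, because derivatives can be moved onto the states. For $X$ tangent at $o$, let $P_X$ be the generator with $P_Xo=X$ and $P_Xu=-(X\cdot u)o$ for tangent $u$. At $o$ we then have

$$\nabla_XJ(f,g)=-J(P_Xf,g)-J(f,P_Xg). \tag{2}$$

Let $\ell$ denote a future null tangent vector at $x$, so that $x+t\ell$ is a light ray. For a function of degree $-2$ in $\ell$, write $\oint d\ell$ for its mean over the sphere $-n\cdot\ell=1$. This mean is the same for every observer $n$. Put $DN(x,\ell)=\partial_tN(x+t\ell,\ell)|_{t=0}$. Parallel transport preserves $\oint$, so for $N$ of degree $-3$ we have the usual identity of kinetic theory,

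$$\operatorname{div}\oint \ell\,N\,d\ell=\oint DN\,d\ell. \tag{3}$$

If two four-velocities satisfy $-u\cdot u'=\cosh r$, integration in the rest frame of $u'$ gives

$$\oint(-u\cdot\ell)^{-1-z}(-u'\cdot\ell)^{-1+z}\,d\ell=\varphi_z(r):=\frac{\sinh zr}{z\sinh r}. \tag{4}$$

Now consider a spinless particle, with any curvature coupling included in $m^2$. Until the section on light scalars we assume

$$m^2=\tfrac94+\nu^2,\qquad \nu\ge0,\qquad z_0=\tfrac12+i\nu .$$

The one-particle space of $(\Box-m^2)\psi=0$ has a standard description [10,11]. The space $E$ consists of the smooth functions $f(\xi)$ of degree $-1-z_0$ on the future null cone of $\mathbb R^{1,4}$, with

$$U_kf(\xi)=f(k^{-1}\xi),\qquad \|f\|^2=\int_{S^3}|f(1,\omega)|^2d\omega .$$

A function of degree $-3$, such as $|f|^2$, has the same integral over every section of the cone.

Let $f_0(\xi)=(\xi^0)^{-1-z_0}$. Up to factors, its translates are the functions $(-p\cdot\xi)^{-1-z_0}$ with $p$ future timelike. They span a dense subspace of $E$, since their $p$-derivatives at $e_0$ give all polynomials on $S^3$.

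At a point $x$, a state is described by two amplitudes on the hyperboloid of four-velocities, as in [8]:

$$f^\pm(x,u)=f(u\pm x),\qquad \|f\|^2=\int\big(|f^+|^2+|f^-|^2\big)\,du. \tag{5}$$

Along a geodesic with proper time $\tau$, the vectors $\dot x\pm x$ scale by $e^{\pm\tau}$. So $f^\pm$ is carried along geodesics with the factor $e^{\mp(3/2+i\nu)\tau}$. This is an exact counterpart of the geodesic phase rule in [1].

## The first-order wave equations

We apply the Fourier transform of hyperbolic space [12] to the amplitudes:

$$F^\pm_z(x,\ell)=\int f^\pm(x,u)\,(-u\cdot\ell)^{-1-z}\,du . \tag{6}$$

Let $F_z$ be the column with entries $F_z^+,F_z^-$. For $\operatorname{Re}z=\frac12$, the function $|F_z^\pm|^2$ has the degree $-3$ required in (3). The integral just fails to converge there, so we continue it in $z$.

By covariance it suffices to take $\ell=e_0+e_3$ and $x=o+t\ell$. Use the section

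$$\xi(y)=\big(\tfrac12(|y|^2+1),\,y_1,\,y_2,\,\tfrac12(|y|^2-1),\,y_3\big),\qquad y\in\mathbb R^3 .$$

On it $-\xi\cdot\ell=1$ and $x\cdot\xi=y_3-t$. Changing sections in (6) gives

$$F^\pm_z=\int_0^\infty p^{z+z_0-1}R(t\pm p)\,dp,\qquad R(p)=\int f(\xi(y_1,y_2,p))\,dy_1dy_2 . \tag{7}$$

Smoothness of $f$ at $\ell$ gives $f(\xi(y))=(|y|^2/2)^{-1-z_0}[f(\ell)+O(1/|y|)]$, with gradient $O(|y|^{-4})$. Hence, for large $|p|$,

$$R(p)=\frac{2^{1+z_0}\pi}{z_0}f(\ell)\,|p|^{-2z_0}+O(p^{-2}),\qquad R'(p)=O(p^{-2}).$$

So (7) converges for $|\operatorname{Re}z|<\frac12$. Subtracting the leading terms at $0$ and $\infty$ continues it to $|\operatorname{Re}z|<\frac32$, continuously in $f$, with at most simple poles at $\pm z_0$. The residue at $z_0$ is the same multiple of $f(\ell)$ for both signs.

For $f_0$ we have $R(p)=2^{1+z_0}\pi z_0^{-1}(1+p^2)^{-z_0}$. At $t=0$ both components of $F_z$ then equal

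$$\gamma(z)=\frac{2^{z_0}\pi}{\Gamma(1+z_0)}\,\Gamma\Big(\frac{z_0+z}2\Big)\Gamma\Big(\frac{z_0-z}2\Big). \tag{8}$$

Differentiating (7) along the ray gives

$$DF_z^\pm=\int_0^\infty p^{z+z_0-1}R'(\pm p)\,dp=\mp(z+z_0-1)F^\pm_{z-1}. \tag{9}$$

The integral converges for $-\frac12<\operatorname{Re}z<\frac32$. The second equality follows by partial integration for $\operatorname{Re}z>\frac12$, and elsewhere by continuation.

To close the system we use the standard intertwining operator of the Lorentz group [11]. For $\operatorname{Re}z>0$ and $\Psi$ of degree $-1-z$ it is

$$\mathcal K_z\Psi(\ell)=2^{1-z}z\oint(-\ell\cdot\ell')^{z-1}\Psi(\ell')\,d\ell' .$$

It acts at a fixed space-time point, and its adjoint with respect to $\oint$ is $\mathcal K_{\bar z}$. In the rest frame of $u$ one checks that it maps $(-u\cdot\ell)^{-1-z}$ to $(-u\cdot\ell)^{-1+z}$. Thus $\mathcal K_zF_z=F_{-z}$, first for $0<\operatorname{Re}z<\frac12$ and then by continuation.

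From now on $z=\frac12+is$ with $s$ real, and $\eta=\operatorname{diag}(1,-1)$. Since $z-1=-\bar z$, equation (9) becomes

$$iDF_z=(\nu+s)\,\eta\,\mathcal K_{\bar z}F_{\bar z}\qquad(s\ne\pm\nu). \tag{10}$$

For $|s|<\nu$ and $c\in\mathbb C^2$ define

$$\Psi_1=\sqrt{\nu-s}\;c^\dagger F_z,\qquad \Psi_2=\sqrt{\nu+s}\;c^\dagger\eta F_{\bar z}.$$

Equation (10) at $s$ and at $-s$ yields the covariant first-order system

$$iD\Psi_1=\sqrt{\nu^2-s^2}\;\mathcal K_{\bar z}\Psi_2,\qquad iD\Psi_2=\sqrt{\nu^2-s^2}\;\mathcal K_z\Psi_1. \tag{11}$$

These are curved-space equations of the infinite-component type introduced by Majorana and by Gelfand and Yaglom [13]. Majorana's case is $s=0$ with $\Psi_1=\Psi_2$. We use only the solutions just constructed from the spinless state $f$.

The associated current is

$$J(f,f)=\oint\ell\,\big(|\Psi_1|^2+|\Psi_2|^2\big)\,d\ell . \tag{12}$$

It is covariant and positive by inspection. Put $I=\oint\overline{\Psi_1}\,\mathcal K_{\bar z}\Psi_2\,d\ell$. By (3) and (11), its divergence is $2\sqrt{\nu^2-s^2}\,\operatorname{Re}[-i(I+\bar I)]=0$.

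To include the end points $s=\pm\nu$, introduce the column $\Phi_s=C_sF_z$ with entries

$$\Phi^1_s=\frac{F^+_z+F^-_z}{2\gamma(z)},\qquad \Phi^2_s=\frac{F^+_z-F^-_z}{2}.$$

Both are regular for all real $s$, and $C_s$ is invertible for $s\neq\nu$. The residue at $z_0$ and the integral in (9) give

$$\Phi^1_\nu=f(\ell),\qquad D\Phi^1_{-\nu}=0,\qquad D\Phi^2_{-\nu}=-R(0). \tag{13}$$

Write $\tilde f=\Phi^1_{-\nu}$. Then $\oint\ell\,|f(\ell)|^2d\ell$ and $\oint\ell\,|\tilde f|^2d\ell$ are also conserved, and they coincide when $\nu=0$. We call them *horizon currents*. In the first, a state concentrated at $\xi$ is spread over the whole horizon $x\cdot\xi=0$.

## The complete set of currents

We now show that every probability current is a superposition of those just found. Let $J$ be any probability current. By covariance we may work at $o$.

### Isotropic states

Let $Z\subset E$ consist of the states invariant under the rotations fixing $e_0$ and $o$. Let $Z_0\subset Z$ consist of those vanishing near the equator $\xi^4=0$. The density $q(f,g)=J^0(f,g)(o)$ is a positive semidefinite form on $Z$. For $f\in Z$, the symbol $\Phi_sf$ will mean the value at $o$ for any $\ell$ with $\ell^0=1$.

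Let $f_u$ be the state $f\in Z$ boosted at $o$ to velocity $u$. Let $M_rf$ be the mean of $f_u$ over velocities of rapidity $r$. Define

$$W_r=\partial_r(\sinh r\,M_r),\qquad A=\partial_r^2W_r|_{r=0}.$$

Covariance gives $\Phi_sf_u(o,\ell)=(-u\cdot\ell)^{-1-z}\Phi_sf$. Hence, by (4),

$$\Phi_sM_r=\varphi_z(r)\Phi_s,\qquad \Phi_sW_r=\cosh(zr)\Phi_s,\qquad \Phi_sA=z^2\Phi_s. \tag{14}$$

The amplitudes of $f\in Z$ depend only on the rapidity. Put $v_\pm(r)=\sinh r\,f^\pm(r)$, extended as odd functions. Then $\sinh T\,M_T$ sends $v$ to $\frac12\int_{r-T}^{r+T}v$. So $W_T$ sends $v$ to $\frac12[v(r+T)+v(r-T)]$, and $A$ sends $v$ to $v''$. For $f\in Z_0$,

$$F_z^\pm=\frac{4\pi}{z}\int_0^\infty v_\pm(r)\sinh zr\,dr. \tag{15}$$

### Positivity gives a spectral measure

Fix $f\in Z$, and let $u\ne u'$ have relative rapidity $t$. The vector $J(f_u,f_{u'})$ is invariant under the rotations fixing $u$ and $u'$, so it lies in their span. By covariance and hermiticity it equals $a(t)u+\overline{a(t)}u'$.

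The function $\theta(t)=a(t)\sinh t$ is a spatial component of $J(f_u,f)$, so it extends to a smooth odd function. Both $\theta$ and $\theta'$ grow at most exponentially. This is because $J$ is continuous and each $C^N$ norm of $f_u$ grows at most exponentially with the rapidity.

Averaging over the angle between $u$ and $u'$ gives

$$\sinh r\,\sinh r'\;q(M_rf,M_{r'}f)=\frac12\int_{r-r'}^{r+r'}\big[\theta(t)\cosh r+\overline{\theta(t)}\cosh r'\big]dt .$$

Differentiate in $r$ and $r'$, and put $\Omega(t)=e^{t/2}(\theta'+\theta)+e^{-t/2}(\bar\theta'-\bar\theta)$. Then $\Omega(-t)=\overline{\Omega(t)}$, and

$$q(W_rf,W_{r'}f)=\frac14\sum_{\epsilon,\epsilon'=\pm1}e^{(\epsilon r+\epsilon'r')/2}\,\Omega(\epsilon r-\epsilon'r'). \tag{16}$$

Since $W_0=1$, the Cauchy-Schwarz inequality for $q(W_rf,f)$ gives

$$\sinh^2(r/2)\,|\Omega(r)|^2\le\tfrac12\Omega(0)\big[\Omega(0)\cosh r+|\Omega(2r)|\big].$$

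A bound $\Omega=O(e^{b|r|})$ therefore implies the same bound with $b$ replaced by $\max(0,b-\frac12)$. After finitely many repetitions we find that $\Omega$ is bounded. Then (16) yields

$$\Omega(t-t')=\lim_{T\to\infty}4e^{-T-(t+t')/2}\,q(W_{T+t}f,W_{T+t'}f). \tag{17}$$

So $\Omega$ is continuous and positive definite. By Bochner's theorem it equals $\int e^{-ist}d\mu_{f,f}(s)$ for a finite positive measure. Substitution in (16) and polarization give

$$q(W_rf,W_{r'}g)=\int\cosh(\bar zr)\cosh(zr')\,d\mu_{f,g}(s). \tag{18}$$

The limit (17) shows that (18) determines $\mu_{f,g}$ uniquely. Hence $\mu_{f,g}$ is sesquilinear, with total variation at most $\sqrt{q(f,f)q(g,g)}$. The identity $2W_rW_T=W_{r+T}+W_{r-T}$ and uniqueness give $\mu_{f,W_Tg}=\cosh(zT)\mu_{f,g}$. Differentiating twice in $T$, on bounded sets of $s$, we obtain

$$\mu_{f,Ag}=z^2\mu_{f,g}. \tag{19}$$

### The measure has two channels

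We claim that every continuous linear functional $L$ on $Z$ with $LA=z^2L$ is a combination of $\Phi^1_s$ and $\Phi^2_s$.

On $Z_0$ the functions $v_\pm$ are arbitrary odd test functions. There $L$ is a pair of odd distributions solving $L''=z^2L$. By (15), it agrees on $Z_0$ with a combination of $F_z^+$ and $F^-_z$.

Near the equator, $\varrho=\pm e^{-r}$ is a smooth coordinate, and $v_\pm=e^{-z_0r}V(\varrho)$. Here $V$ is $f$ times a smooth nonvanishing factor. The operator $A$ acts on $V$ as $(z_0+\varrho\partial_\varrho)^2$. A functional vanishing on $Z_0$ is a finite combination of the Taylor coefficients of $V$ at $0$. The $n$-th coefficient has eigenvalue $(z_0+n)^2$, which equals $z^2$ only for $n=0$ and $s=\nu$. This proves the claim for $s\neq\nu$.

For $s=\nu$, let $L_1$ be the $z$-derivative of $\Phi^1$ at $z_0$. On $Z_0$ it is a nonzero multiple of $F^+_{z_0}+F^-_{z_0}$. We can therefore write $L=c_1L_1+c_2\Phi^2_\nu+L_0$, with $L_0$ a combination of Taylor coefficients. Composition with $A-z_0^2$ gives

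$$0=2z_0c_1\Phi^1_\nu+L_0(A-z_0^2).$$

The first term involves only the zeroth coefficient, and the second only higher ones. So $c_1=0$ and $L_0$ is a multiple of $\Phi^1_\nu$. The claim is proved.

By continuity, $q(f,f)\le C\|f\|_N^2$ for some Sobolev norm on $S^3$. Let $g_n$ be the spherical harmonics in $Z$, one for each degree, normalized in $\|\cdot\|_{N+1}$. Then $\lambda=\sum_n\mu_{g_n,g_n}$ is a finite measure. For $\lambda$-almost every $s$, the densities $d\mu_{g_n,g_{n'}}/d\lambda$ form a positive matrix of trace one. They define a positive form $b_s$, bounded in $\|\cdot\|_{N+1}$, with $d\mu_{f,g}=b_s(f,g)\,d\lambda$.

Apply (19) to the countably many pairs $g_n,g_{n'}$. By continuity, $b_s(f,Ag)=z^2b_s(f,g)$ for almost every $s$ and all $f,g\in Z$. By the claim and hermiticity, $b_s$ factors through $\Phi_s$ in both arguments.

The two components of $\Phi_s$ are linearly independent and continuous in $s$. Hence there is a unique locally finite, positive semidefinite $2\times2$ matrix measure $\mu$ with

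$$d\mu_{f,g}=(\Phi_sf)^\dagger\,\mu(ds)\,\Phi_sg. \tag{20}$$

### Extension to all states

Define

$$J_\mu(f,g)=\int\!\!\oint\ell\;(\Phi_sf)^\dagger\,\mu(ds)\,\Phi_sg\;d\ell. \tag{21}$$

At $o$ this converges on the span of the boosted isotropic states. That span is dense in $E$, since it contains all translates of $f_0$.

Let $f,g\in Z$ and let $u'$ have rapidity $r$. By (14) and (20), both $J^0(f,g_{u'})$ and $J_\mu^0(f,g_{u'})$ equal $q(f,M_rg)$. By covariance, $(J-J_\mu)(f_u,g_{u'})$ is orthogonal to $u$, and likewise to $u'$. It also lies in their span, so it vanishes.

If (21) is cut off at $|s|\le S$, its density is continuous on $E$. It is bounded by $J^0(f,f)$ on a dense subspace, and hence everywhere. Letting $S\to\infty$ shows that $J_\mu$ converges and is continuous on all of $E$. Therefore $J=J_\mu$.

### Conservation confines the measure

Equation (2) holds for $J$ and for the integrand of (21) at each $s$. The divergence can therefore be taken under the integral. Put $\Lambda=C_s^\dagger\mu C_s$, which expresses the measure in the channels $F^\pm_z$.

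Take $f\in Z_0$ with only one nonzero amplitude $f^\epsilon$. Write $v_\epsilon=-w'/2\pi$, where $w$ is an arbitrary even test function. By (15),

$$F_z^\epsilon=\hat f(z):=\int w(r)e^{zr}dr,\qquad q(f,f)=\int|\hat f|^2\,d\Lambda_{\epsilon\epsilon}.$$

First choose $w(r)=w_0(r)\cos s_0r$, with a fixed nonzero even $w_0\ge0$ supported in $[-1,1]$. For large $|s_0|$, the modulus $|\hat f|$ has a fixed positive lower bound on $|s-s_0|\le1$. Meanwhile $q(f,f)$ grows at most polynomially in $s_0$. So $\Lambda$ has polynomial growth.

Now let $f$ and $g$ be any two such states, with signs $\epsilon$ and $\epsilon'$. Their transforms have no poles, and (3) and (10) give

$$0=\operatorname{div}J(f,g)=i\int\overline{\hat f(\bar z)}\,\hat g(z)\,\kappa(ds),$$

where

$$\kappa(ds)=\epsilon(\nu+s)\Lambda_{\epsilon\epsilon'}(ds)-\epsilon'(\nu-s)\Lambda_{\epsilon\epsilon'}(-ds).$$

Let the function $w$ belonging to $f$ run through an approximate identity. Then $\int\hat g\,d\kappa=0$ for every $g$. With the distribution $\check\kappa(r)=\int e^{isr}\kappa(ds)$, this says

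$$e^{r/2}\check\kappa(r)+e^{-r/2}\check\kappa(-r)=0 .$$

By its definition, $\kappa$ is even for $\epsilon\ne\epsilon'$ and odd for $\epsilon=\epsilon'$. In the first case $\cosh(r/2)\check\kappa=0$. In the second case $\sinh(r/2)\check\kappa=0$, so $\check\kappa$ is both odd and a multiple of $\delta$. In either case $\kappa=0$, that is,

$$(\nu+s)\,\Lambda(ds)=(\nu-s)\,\eta\Lambda(-ds)\eta. \tag{22}$$

For $|s|>\nu$, one side of (22) is positive semidefinite and the other negative semidefinite. Hence **$\mu$ is supported in $[-\nu,\nu]$**.

On the open interval put $\sigma=\Lambda/(\nu-s)$. Then (22) reads $\sigma(-ds)=\eta\sigma(ds)\eta$. Average the contributions of $s$ and $-s$, and diagonalize the density of $\sigma$ with respect to its trace. This writes the contribution of the open interval as a superposition of the currents (12), so it is conserved.

It remains to treat the end points. If $\nu>0$, then (22) at $s=\nu$ gives $\mu_{22}(\{\nu\})=0$. By positivity, this atom is a multiple of the first horizon current.

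For every $\nu\ge0$, the atom at $-\nu$ must now be conserved by itself. Choose $f\in Z_0$ with $v_-=-v_+$ and $\Phi^2_{-\nu}f\neq0$. For this state $\Phi^1_{-\nu}f=0$ and $R(0)=0$. By (13), the divergence of the atom on the pair $(f,f_0)$ is

$$-\overline{\Phi^2_{-\nu}f}\;\mu_{22}(\{-\nu\})\;2^{1+z_0}\pi/z_0 .$$

So $\mu_{22}(\{-\nu\})=0$, and this atom is a multiple of the second horizon current.

### Normalization

The flux of a conserved covariant current is an invariant continuous form on $E$. Averaging over the rotations of $S^3$ shows that on pairs $(f_0,g)$ it is a constant times $\langle f_0,g\rangle$. The same then holds on all pairs, because the translates of $f_0$ span a dense subspace.

The state $f_0$ has uniform density at $t=0$, and $\|f_0\|^2$ is the volume of $S^3$. Normalization therefore means $J^0(f_0,f_0)(o)=\mu_{11}(\mathbb R)=1$.

Let $\mathbf e=(1,1)^T$. On $(-\nu,\nu)$ we have $\mu_{11}=(\nu-s)|\gamma|^2\mathbf e^\dagger\sigma\mathbf e$, and $(\nu-s)|\gamma|^2$ has a positive lower bound. So normalization makes $\mathbf e^\dagger\sigma\mathbf e$ finite. By the reflection symmetry, $\mathbf e^\dagger\eta\sigma\eta\mathbf e$ is finite too. Thus $\sigma$ and $\mu$ are finite. In particular, any data satisfying these conditions define a continuous current through (21). We have proved the following.

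**Theorem 1.** *For $m^2=\frac94+\nu^2$, the probability currents of the spinless particle are exactly*

$$J(f,f)=\oint\ell\,\Big[\alpha|f(\ell)|^2+\beta|\tilde f|^2+\int_{(-\nu,\nu)}(\nu-s)\,F_z^\dagger\,\sigma(ds)\,F_z\Big]d\ell ,\qquad z=\tfrac12+is. \tag{23}$$

*Here $\alpha,\beta\ge0$, and $\sigma$ is a finite positive semidefinite $2\times2$ matrix measure, subject to*

$$\sigma(-ds)=\eta\sigma(ds)\eta,\qquad \alpha+\beta+\int(\nu-s)|\gamma(z)|^2\,\mathbf e^\dagger\sigma(ds)\,\mathbf e=1 .$$

*For $\nu>0$ the current determines $\alpha$, $\beta$ and $\sigma$. For $\nu=0$ the only current is $\oint\ell\,|f(\ell)|^2d\ell$.*

## Schrödinger's current as a limit case

Call a state a *wave packet at $x$* if $f^-(x,\cdot)=0$ and $\phi=f^+(x,\cdot)$ has compact support. Every test function $\phi$ occurs in this way, for every $\nu$. We call the map $\phi\mapsto J(f,f)(x)$ the *local rule* of the current. By (21) it is

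$$\phi\mapsto\int\!\!\oint\ell\,|F_z^+|^2\,d\ell\;\Lambda_{++}(ds).$$

By (17) and (20), the local rule determines $\Lambda_{++}$. This reconstruction does not involve $\nu$, because neither $W_r$ nor $F^+_z$ does when expressed in terms of $\phi$.

In ordinary units $\nu^2=(mc^2/\hbar H)^2-\frac94$, so a change of curvature is a change of $\nu$. We read the equivalence principle as the requirement that the local rule be independent of $\nu$, up to normalization.

Suppose this holds for just two values of $\nu$. Subtracting the two equations (22) shows that $\Lambda_{++}$ is even. Then (22) reduces to $s\Lambda_{++}=0$, so $\Lambda_{++}$ is concentrated at $s=0$.

The same conclusion follows if, for a single $\nu$, the local rule is proportional to (1) at $X=0$. That expression is unchanged under $\phi\to\bar\phi$. This substitution reflects $s$, so $\Lambda_{++}$ is again even.

At $s=0$ the kernel of the rule is $\oint\ell\,(-u\cdot\ell)^{-3/2}(-u'\cdot\ell)^{-3/2}d\ell$. By symmetry it is a multiple of $u+u'$. By (4), its contraction with $-u$ is $\varphi_{1/2}(r)=1/\cosh(r/2)$. The kernel is therefore

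$$\frac{u+u'}{2\cosh^3(r/2)}=\frac{u+u'}2\,h_{3/2}(-u\cdot u').$$

For $\nu>0$ this rule is realized by (12) with $s=0$ and $c$ proportional to $(1,0)^T$. The normalizing factor is $|\gamma(\frac12)|^{-2}$. It is evaluated from (8) by the reflection formula for $\Gamma$.

**Theorem 2.** *Suppose that a nonzero local rule is shared, up to a factor, by probability currents at two different curvatures, or that it has the flat form (1) at one curvature. Then it is a multiple of (1) with $h=h_{3/2}$. For every $\nu>0$ it is realized by the probability current*

$$J(f,f)=\frac{\nu(\nu^2+\frac14)\tanh\pi\nu}{(2\pi)^3}\oint\ell\,|F^+_{1/2}|^2\,d\ell . \tag{24}$$

To take the flat limit, fix a wave packet $\phi$ at $o$ and let $\nu\to\infty$. Put $k=\exp(P_X/\nu)$, so that $X$ is asymptotically a displacement in Compton wavelengths. Uniformly on compact sets,

$$k(u+o)=\big(1-u\cdot X/\nu+O(\nu^{-2})\big)(u'+o),\qquad u'=u+O(1/\nu).$$

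For large $\nu$ the state is still a wave packet at $ko$. Homogeneity gives $f^+(ko,ku)\to e^{iu\cdot X}\phi(u)$, with supports in a fixed compact set. Hence $\nu^{-3}$ times (24) converges to (1) with $h=h_{3/2}$, including its constant.

For slow packets the kernel is $(1,\frac12(\mathbf u+\mathbf u'))$, up to relative corrections quadratic in the velocities. This gives Schrödinger's density $|\psi|^2$ and flux $\operatorname{Im}\bar\psi\nabla\psi$.

## Light scalars and Maxwell's photon

Now let $U$ be a particle of any mass and spin. It is called *tempered* if the matrix coefficients of its $\mathrm{Spin}(4)$-finite vectors lie in $L^{2+\varepsilon}(G)$ for every $\varepsilon>0$. We use two standard facts [11, Chapters VII and VIII]:

- The function $\Xi(k)=(2\pi^2)^{-1}\int_{S^3}\big((k^{-1}(1,\omega))^0\big)^{-3/2}d\omega$ lies in every $L^{2+\varepsilon}(G)$.
- An irreducible representation of $G$ is tempered exactly when it is square integrable (discrete series) or is contained in a unitary principal series representation.

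Suppose that $U$ has a probability current, and let $\chi$ be a smooth function on $S^3$. By positivity and conservation,

$$|\operatorname{div}(\chi(\omega)J)|\le\|\nabla\chi\|_\infty\,J^t/\cosh t ,$$

where $J=J(f,f)$ and $J^t$ is its density on the surfaces of constant $t$. Each of these surfaces carries total probability $\|f\|^2$. So the fluxes of $\chi J$ through any two spacelike Cauchy surfaces in $t\ge T$ differ by at most

$$2e^{-T}\|\nabla\chi\|_\infty\|f\|^2. \tag{25}$$

The distribution of $\omega$ thus converges weakly to a measure $\rho_{f,f}$ on $S^3$, however the surface recedes to the future. Identify $S^3$ with the rays of the null cone. The action of each $k$ on $\omega$ converges uniformly to its action on these rays, so $\rho_{U_kf,U_kf}=k_*\rho_{f,f}$. Polarization gives measures $\rho_{f,g}$ of total mass $\langle f,g\rangle$ and total variation at most $\|f\|\|g\|$.

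A rotation generator $Y$ differentiates $\rho_{f,g}$ into $\rho_{Yf,g}+\rho_{f,Yg}$. All derivatives are therefore finite measures. By Sobolev's inequality, $\rho_{f,g}$ has a smooth density that depends continuously on $f,g\in E$. Regard this density as a function of degree $-3$ on the cone. Herz's majorization argument [14] then gives

$$|\langle f,U_kg\rangle|\le\int_{S^3}\sqrt{\rho_{f,f}(\xi)\,\rho_{g,g}(k^{-1}\xi)}\;d\omega\le C_{f,g}\,\Xi(k),\qquad \xi=(1,\omega).$$

So $U$ is tempered.

This obstruction does not need a current. Suppose only that the spacelike Cauchy surfaces carry a covariant family of normalized positive operator valued measures. Suppose also that the probability of a closed region never exceeds that of its region of influence, which is the causality condition of [4,5]. A causal curve in $t\ge T$ changes $\omega$ by at most $2e^{-T}$. Applying the condition to the sets $\{\chi\ge a\}$ and integrating over $a$ gives (25) again.

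Conversely, let $U$ be tempered. In a unitary principal series representation the states are sections of a Hermitian bundle over $S^3$, and we take $\rho_{f,f}=|f(\xi)|^2$. In the discrete series, fix a unit vector $v$ and a point $\omega_0\in S^3$, and take

$$\rho_{f,f}(B)=d_U\int_{\{k:\,k\omega_0\in B\}}|\langle U_kv,f\rangle|^2dk ,$$

where $d_U$ is the formal degree. Schur orthogonality gives total mass $\|f\|^2$.

In both cases $\rho$ is covariant, so it has a smooth density as above. Put $J(f,f)=\oint\ell\,\rho_{f,f}(\ell)\,d\ell$. This is covariant and positive, and it is conserved by (3). Its density at $(0,\omega)$ is the mean of $\rho_{f,f}$ over the great sphere orthogonal to $\omega$. Its flux is therefore $\|f\|^2$.

**Theorem 3.** *A particle in de Sitter space-time has a probability current if and only if its representation is tempered. A non-tempered particle has no covariant causal localization on the spacelike Cauchy surfaces either.*

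A spinless particle with $0<m<\frac32$ belongs to the complementary series [10], which is not tempered. This includes the conformally coupled scalar, for which $m^2=2$.

The two helicities of the Maxwell field belong to the discrete series [15], so the photon does have a probability current. In Minkowski space, by contrast, the Weinberg-Witten theorem [16] excludes a covariant conserved current of nonzero charge for helicity one. The photon current constructed here is of horizon type, and we do not claim that it locates photons sharply.

## Conclusions

For a free particle in four-dimensional de Sitter space-time we have shown:

1. A spinless particle of mass $m>0$ has a covariant, conserved, positive probability current exactly when $mc^2\ge\frac32\hbar H$.

2. At the threshold the current is unique. Above it, all currents are given by (23). They are superpositions of two horizon currents and of the currents of the first-order equations (11).

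3. Of the infinitely many flat-space rules (1), only $h_{3/2}$ extends to a probability current in de Sitter space. It is also the only nonzero local rule that is independent of the curvature.

4. The selected current (24) reduces to Schrödinger's in the flat, slow limit.

5. For arbitrary spin, a probability current exists exactly for the tempered representations.
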